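\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\wti}{\widetilde}

\title[Sharp $C^{1,1}$ estimates for multiple membranes]{Sharp $C^{1,1}$ estimates for the multiple membranes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that stationary $C^{1,\alpha}$ solutions of the quasilinear multiple membranes problem are $C^{1,1}$ whenever the forces have $C^{1,1}$ potentials, with no assumption on the first variation of the individual sheets. For $m$ sheets the hessian is $O(\log m)$, and this rate is attained by minimizers. For the prescribed mean curvature functional the estimate is independent of $m$.
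\end{abstract}

\maketitle

\section{Introduction}

In the {\em multiple membranes problem}, $m$ elastic sheets are loaded by different forces and may touch but not pass through one another. The problem goes back to Vergara-Caffarelli \cite{VC71,VC74}; see \cite{CV85} for linear operators and \cite{ARS05} for the $p$-Laplacian. Second derivatives jump where two sheets separate, so $C^{1,1}$ is the best possible regularity. For minimizers it was obtained by Silvestre \cite{Sil05} for two sheets, by Savin-Yu \cite{SY19} for the Laplacian and any number of sheets, and by Sarnataro-Stryker \cite{SS23} for the prescribed mean curvature functional.

Min-max theory leads to solutions which are only stationary. Wang-Zhou \cite[Theorem 1.2]{WZ} proved that such solutions are $C^{1,1}$ if they are $C^{1,\alpha}$, the forces are $C^1$, and each sheet has bounded first variation by itself. They used this in their work on Yau's four minimal spheres conjecture \cite{WZ4}. In the absence of forces, Luchese \cite{Luc26} recently showed that each sheet of a stationary union of $C^{1,\alpha}$ graphs is minimal, in any codimension. The $C^{1,1}$ estimates of \cite{SY19,SY21,WZ} are proved by induction on $m$ and lose a constant factor at each step. We know of no earlier estimate with explicit dependence on $m$.

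In this paper we remove the first variation assumption from the theorem of Wang-Zhou, relax the assumptions on the operator and the forces, and find the sharp dependence on $m$ in the resulting class. In the geometric setting that motivated their theorem, we show that the constant does not depend on $m$ at all.

\subsection{Notations and main results}
Let $n\geq2$, $B_r=B_r(0)\subset\mb R^n$ and $\bm U:=B_1\times[-1,1]\times\overline{B_1}$. Fix $\lambda,\beta\in(0,1)$ and $\Lambda>1$. We consider
\[
\mc Qu:=-\dv\ms A(x,u,Du)+\ms B(x,u,Du),
\]
where
\begin{equation}\label{eq:structure}
\partial_{\bm p}\ms A(\xi,\xi)\geq\lambda|\xi|^2\ \text{ on }\bm U,\qquad
\|\ms A\|_{C^{1,\beta}(\bm U)}+\|\ms B\|_{C^{0,1}(\bm U)}\leq\Lambda .
\end{equation}
By {\em ordered graphs} over an open set $U\subset B_1$ we mean $C^1$ functions
\[
u_1\leq\cdots\leq u_m\quad\text{with}\quad |u_j|\leq1,\ \ |Du_j|\leq1 .
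\]
Put $u_0=-\infty$ and $u_{m+1}=+\infty$. Given bounded functions $g_1,\dots,g_m$, the graphs form a {\em stationary solution} if they satisfy the subsystem condition of \cite{WZ}: whenever $m_1\leq m_2$ and $u_{m_1-1}<u_{m_1}$, $u_{m_2}<u_{m_2+1}$ on an open set $U'\subset U$, we have
\begin{equation}\label{eq:subsystem}
\sum_{j=m_1}^{m_2}(\mc Qu_j+g_j)=0\quad\text{weakly in }U'.
\end{equation}
In particular the sum over all $j$ vanishes in $U$. The {\em contact class} and the {\em multiplicity} of the $j$-th sheet at $x$ are
\[
I_j(x):=\{i:u_i(x)=u_j(x)\},\qquad \Theta_j(x):=\#I_j(x).
\]

We measure the forces by their potentials. Let $\|g\|_*$ be the least $K$ such that $|g|\leq K$ a.e.\ and, for every constant matrix $\bm a\in\partial_{\bm p}\ms A(\bm U)$, there is $\psi\in C^{1,1}(B_1)$ with
\[
\bm a:D^2\psi=g,\qquad |D^2\psi|\leq K\qquad\text{a.e.\ in }B_1 .
\]
By classical potential theory, $\|g\|_*\leq C\|g\|_{C^{0,\beta}(B_1)}$, and $\|g\|_*$ is finite for Dini continuous $g$. It is also finite for some discontinuous $g$, such as bounded functions of $x_1$. For $\mc Q=-\Delta$ this is the hypothesis used by Andersson-Lindgren-Shahgholian \cite{ALS13} for the no-sign obstacle problem; having a $C^{1,1}$ potential locally is then necessary for $C^{1,1}$ regularity, already when $m=1$. Finally, let
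\[
\omega_j(N):=\max\{\|g_i-g_j\|_*:\ |i-j|<N\}
\]
be the modulus of continuity of the forces with respect to the index.

\begin{theorem}\label{thm:main}
Let $\mc Q$ satisfy \eqref{eq:structure} and let $\|g_j\|_*\leq\Lambda$ for all $j$. Let $\{u_j\}_{j=1}^m$ be a stationary solution in $B_1$, with $u_j\in C^{1,\alpha}_{loc}(B_1)$ for some $\alpha>0$. Then $u_j\in C^{1,1}_{loc}(B_1)$. For each $\rho\in(0,1)$ and a.e.\ $x\in B_\rho$,
\begin{equation}\label{eq:main}
|D^2u_j(x)|\leq C\Big(1+\sum_{s\geq0:\ \Theta_j(x)\leq2^s<2m}\omega_j(2^s)\Big),
\end{equation}
where $C=C(n,\lambda,\Lambda,\beta,\rho)$. In particular,
\begin{equation}\label{eq:log}
\max_j\|u_j\|_{C^{1,1}(B_\rho)}\leq C\log(2m).
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:main}
\begin{enumerate}[(i)]
\item Theorem 1.2 of \cite{WZ} assumes in addition the $\kappa$-condition $|\mc Qu_j|\leq\kappa$. This turns out to be automatic; see Proposition \ref{prop:sheet}. The $C^{1,\alpha}$ norms do not enter \eqref{eq:main}.

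\item In \cite{WZ}, $\ms A\in C^3$ and $\ms B\in C^2$ vanish at $(x,0,0)$, and $M:=\max_j\max\{\|u_j\|_{C^1},\|g_j\|_{C^1}\}\leq1$. Apply \eqref{eq:log} to $u_j/M$ and $g_j/M$, with coefficients $M^{-1}\ms A(x,Mz,M\bm p)$ and $M^{-1}\ms B(x,Mz,M\bm p)$. These satisfy \eqref{eq:structure} uniformly in $M$, so we recover a linear estimate,
\[
\max_j\|u_j\|_{C^{1,1}(B_{1/2})}\leq CM\log(2m).
\]

\item If $\|g_i-g_j\|_*\leq\Lambda(|i-j|/m)^\delta$ for some $\delta>0$, then \eqref{eq:main} is bounded independently of $m$. If $\sum_i\|g_{i+1}-g_i\|_*\leq\Lambda$, as for ordered constant forces, then $\sum_j\omega_j(N)\leq2N\Lambda$. Hence $\frac1m\sum_j\|u_j\|_{C^{1,1}(B_\rho)}$ is bounded independently of $m$.

\item Lipschitz graphs cannot be allowed, since $u_2=-u_1=|x_1|$ satisfies \eqref{eq:subsystem} for $\mc Q=-\Delta$ and $g_j=0$.
\end{enumerate}
\end{remark}

The estimate \eqref{eq:main} is optimal for every modulus, even among smooth minimizers.

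\begin{theorem}\label{thm:sharp}
Let $\mc Q=-\Delta$ and $m=2^K$ with $K\geq1$, and let $\omega:\mb N\to(0,1]$ be nondecreasing. There are smooth forces with $\|g_j\|_*\leq1$ and $\omega_1(2^s)\leq\omega(2^s)$ for all $s$, and a smooth stationary solution in $B_1$, such that
\[
|D^2u_1(0)|\geq c(n)\sum_{s=0}^{K-1}\omega(2^s),\qquad c(n)>0.
\]
This solution minimizes $\sum_j\int\frac12|Du_j|^2+g_ju_j$ among ordered $W^{1,2}$ functions with the same boundary values. Taking $\omega\equiv1$ shows that the logarithm in \eqref{eq:log} cannot be improved.
\end{theorem}

\begin{remark}
Two questions are left open. First, the forces in Theorem \ref{thm:sharp} are not bounded in $C^1$ as $m\to\infty$. We do not know whether the logarithm can be removed for arbitrary forces bounded in $C^1$; Remark \ref{rmk:main}(iii) and Theorem \ref{thm:alt} remove it in special cases. Second, we do not know whether $C^{1,\alpha}_{loc}$ can be weakened to $C^1$ for every $\mc Q$. Our proof allows this when $\ms A=\bm A(x)\bm p$, because the H\"older continuity of $Du_j$ is assumed only to make the coefficients $\bm A,\bm b$ in \eqref{eq:difference} H\"older continuous.
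\end{remark}

\subsection{Background from prescribed mean curvature}
When the sheets bound a region, the forces alternate in sign. Then $\omega_j(N)$ is typically of order one for all $N\geq2$, and \eqref{eq:main} gives only $\log m$. A separate argument removes this loss.

\begin{theorem}\label{thm:alt}
Let $\mc Q$ satisfy \eqref{eq:structure} and let $\|h\|_{C^{0,\beta}(B_1\times[-1,1])}\leq\Lambda$. Let $\{u_j\}_{j=1}^m\subset C^{1,\alpha}_{loc}(B_1)$ be a stationary solution for the forces $g_j(x)=(-1)^jh(x,u_j(x))$. Then for each $\rho\in(0,1)$,
\[
\max_j\|u_j\|_{C^{1,1}(B_\rho)}\leq C(n,\lambda,\Lambda,\beta,\rho).
\]
\end{theorem}

There is no sign condition on $h$. To apply this, fix a smooth metric $\mathsf g$ and a H\"older function $\hslash$ on $\overline{B_1}\times[-1,1]$. Let $\Sigma$ be the union of the graphs, counted with multiplicity, and let $\Omega$ be the region that they bound alternately. The prescribed mean curvature functional is
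\[
\mc A^h(\Sigma,\Omega)=\mathrm{Area}(\Sigma)-\int_\Omega\hslash\,d\mathrm{Vol}.
\]
The area element $F(x,z,\bm p)$ of a graph is smooth, and uniformly convex in $\bm p$ on $\bm U$. Take $\ms A=\partial_{\bm p}F$ and $\ms B=\partial_zF$, and let $h$ be $\pm\hslash$ times the volume density. As explained in \cite[\S1.2]{WZ}, stationarity of $\mc A^h$ under ambient diffeomorphisms gives \eqref{eq:subsystem} with $g_j=(-1)^jh(x,u_j)$.

\begin{corollary}
Let $\{u_j\}_{j=1}^m$ be $\mc A^h$-stationary ordered $C^{1,\alpha}_{loc}$ graphs in $(B_1\times(-1,1),\mathsf g)$. Then every sheet is $C^{1,1}_{loc}$, and its second fundamental form over $B_{1/2}$ is bounded by a constant depending only on $n$, $\beta$, $\mathsf g$ and $\|\hslash\|_{C^{0,\beta}}$, and not on the number of sheets.
\end{corollary}

\subsection{Idea of the proof}
The difference of two sheets is nonnegative and $C^1$, so its gradient vanishes on the contact set. A Hopf type estimate turns this into quadratic decay, which makes the contact set removable. It follows that each sheet solves an equation whose right hand side is the mean of the forces in its contact class.

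The hessian estimate does not use induction on $m$. Fix a point and a sheet. At the $k$-th scale $r_k$ we average the sheets in a window of heights of order $r_k^2$ around the given one; let $N_k$ be their number. The average satisfies a good equation, except for the contact classes which cross the edge of the window. By the Harnack inequality, the sheets in these classes leave the window at the next scale. Therefore both the error in the equation and the change of the average are controlled by $1-N_{k+1}/N_k$, and these numbers add up to at most $\log m$. Letting the height of the window shrink with the oscillation of the forces inside it gives \eqref{eq:main}.

For alternating forces, the strong maximum principle shows that, where $h$ has a sign, every other gap is either identically closed or everywhere open. The forces then cancel in pairs, except on two extreme sheets, and the errors form a telescoping sum.

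The use of the Harnack inequality for height differences, and of averages of sheets, comes from \cite{SY19,WZ}. The approximation by quadratic polynomials is the usual one; see \cite{Caf89}.

\subsection{Outline}
Section \ref{sec:prelim} derives the equation of a single sheet and the basic estimates. Theorems \ref{thm:main}, \ref{thm:alt} and \ref{thm:sharp} are proved in Sections \ref{sec:hessian}, \ref{sec:alt} and \ref{sec:sharp} respectively. The Hopf type estimate is in the appendix.

\section{Preliminary}\label{sec:prelim}

In this section $\{u_j\}$ is a $C^{1,\alpha}_{loc}$ stationary solution and we assume only that $|g_j|\leq\Lambda$. We fix $\rho\in(0,1)$. A constant is {\em universal} if it depends only on $n,\lambda,\Lambda,\beta,\rho$, and $C$ denotes such constants.

\subsection{The height difference}
For $i>j$ the function $w=u_i-u_j\geq0$ satisfies
\begin{equation}\label{eq:difference}
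-\dv(\bm ADw+\bm bw)+\bm c\cdot Dw+\mathsf cw=\mc Qu_i-\mc Qu_j .
\end{equation}
Here $\bm A$ and $\bm b$ are the means of $\partial_{\bm p}\ms A$ and $\partial_z\ms A$ along the segment from $(x,u_j,Du_j)$ to $(x,u_i,Du_i)$. Thus $\bm A\geq\lambda$, and $\bm A,\bm b\in C^{0,\alpha\beta}_{loc}$. Since $\ms B$ is Lipschitz, $\bm c$ and $\mathsf c$ can be chosen measurable, and all the coefficients are universally bounded.

We recall the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} for operators of this form. If $w\geq0$ is a solution with right hand side $f$ in $B_{4r}(x)\subset B_1$, then
\begin{equation}\label{eq:harnack}
\sup_{B_r(x)}w\leq C_0\Big[\inf_{B_r(x)}w+r^2\Big(\frac1{|B_{4r}|}\int_{B_{4r}(x)}|f|^{2n}\Big)^{1/2n}\Big],
\end{equation}
where $C_0\geq1$ is universal. Theorem 8.18 of \cite{GT} also gives the strong maximum principle: if $w\geq0$ and $f\geq0$ in a ball, then $w\equiv0$ or $w>0$ there.

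\subsection{The equation of a single sheet}
Let
\[
\bar g_j(x):=\frac1{\Theta_j(x)}\sum_{i\in I_j(x)}g_i(x).
\]
For minimizers the following formula is known; see \cite{ARS05} and \cite[\S2]{SY21}. As in \cite[Lemma 2.1]{SY21} and \cite{Luc26}, we first argue away from the set where all the sheets meet and then remove this set. The Hopf type estimate takes the place of the variational inequality.

\begin{proposition}\label{prop:sheet}
For a $C^{1,\alpha}_{loc}$ stationary solution in an open set $U$, we have $\mc Qu_j=-\bar g_j$ weakly in $U$. In particular $|\mc Qu_j|\leq\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $m$; the case $m=1$ is \eqref{eq:subsystem}. Let $Z=\{u_1=u_m\}$. Near any point of $U\setminus Z$ the family splits into two disjoint stationary solutions with fewer sheets. So the formula holds in $U\setminus Z$, and we may assume that $Z\neq\emptyset$.

Fix $\phi\in C^1_c(U)$ and let $d=\dist(\cdot,Z)$. Suppose that $y\in\spt\phi$ and that $d(y)>0$ is small. Then $B_{d(y)}(y)$ lies in a fixed compact subset of $U$, is disjoint from $Z$, and has a point of $Z$ on its boundary. The function $w=u_j-u_1\geq0$ vanishes on $Z$, hence so does $Dw$. In this ball $|\dv(\bm ADw+\bm bw)|\leq4\Lambda$. Lemma \ref{lem:hopf} therefore gives
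\begin{equation}\label{eq:decay}
|u_j-u_1|+|Du_j-Du_1|\leq C'd\quad\text{on }\spt\phi\text{ near }Z .
\end{equation}
The constant $C'$ may depend on $\phi$ and on the solution.

Write $\ms A_i=\ms A(x,u_i,Du_i)$ and $\ms B_i=\ms B(x,u_i,Du_i)$, and set
\[
\bm X=\ms A_j-\frac1m\sum_i\ms A_i,\qquad Y=\ms B_j-\frac1m\sum_i\ms B_i,\qquad f=\frac1m\sum_ig_i-\bar g_j .
\]
All three vanish on $Z$, and $-\dv\bm X+Y=f$ in $U\setminus Z$. Test this equation with $\phi\eta_\epsilon$, where $\eta_\epsilon=\min\{1,(d/\epsilon-1)_+\}$. By \eqref{eq:decay},
\[
\int|\phi||\bm X||D\eta_\epsilon|\leq C''\,\big|\{\epsilon<d<2\epsilon\}\cap\spt\phi\big|\longrightarrow0\quad\text{as }\epsilon\to0 .
\]
Hence $-\dv\bm X+Y=f$ in all of $U$. Adding $\frac1m\sum_i\mc Qu_i=-\frac1m\sum_ig_i$ completes the induction.
\end{proof}

From now on $U=B_1$. Let $\rho'=(1+\rho)/2$, and define
\[
\ell(x,z,\bm p):=\ms B-\tr\partial_x\ms A-\partial_z\ms A\cdot\bm p .
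\]
The $C^{0,\beta}(\bm U)$ norm of $\ell$ is universally bounded.

\begin{lemma}\label{lem:W2p}
There is a universal $\gamma\in(0,1)$ such that $\|u_j\|_{C^{1,\gamma}(B_{\rho'})}\leq C$. Moreover, $\|u_j\|_{W^{2,p}(B_{\rho'})}\leq C(p)$ for every $p<\infty$, and
\begin{equation}\label{eq:nondiv}
\partial_{\bm p}\ms A(x,u_j,Du_j):D^2u_j=\ell(x,u_j,Du_j)+\bar g_j\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sheet}, $f:=\dv\ms A(x,u_j,Du_j)$ satisfies $|f|\leq2\Lambda$. The difference quotient of $f$ with step $t$ in a direction $\bm e$ is the divergence of the bounded field $\bm e\int_0^1f(x+st\bm e)\,ds$. So the corresponding difference quotient $v$ of $u_j$ satisfies $|v|\leq1$ and
\[
\dv(\bm A_tDv)=\dv\bm f_t,\qquad \bm A_t\geq\lambda,\qquad |\bm A_t|+|\bm f_t|\leq C .
\]
The Caccioppoli inequality and the De Giorgi estimate \cite[Theorem 8.24]{GT} give interior bounds for $v$ in $W^{1,2}\cap C^{0,\gamma}$, uniformly in $t$. Thus $u_j$ has interior bounds in $W^{2,2}\cap C^{1,\gamma}$, and \eqref{eq:nondiv} follows from the chain rule. This equation has uniformly H\"older coefficients and a bounded right hand side. The $W^{2,p}$ bound is then \cite[Lemma 9.16 and Theorem 9.11]{GT}.
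\end{proof}

\subsection{Freezing the coefficients}
Fix an index $j$ and a point $x_0\in B_\rho$ at which $Du_j$ is differentiable. By Lemma \ref{lem:W2p}, almost every point has this property. Fix a universal radius $r_0\leq(1-\rho)/16$, and write
\[
U_r:=B_r(x_0),\qquad \|f\|_r:=\Big(\frac1{|U_r|}\int_{U_r}|f|^{2n}\Big)^{1/2n},\qquad H_i:=|u_i(x_0)-u_j(x_0)| .
\]
Let $\bm a_0$ and $\ell_0$ be the values of $\partial_{\bm p}\ms A$ and $\ell$ at $(x_0,u_j(x_0),Du_j(x_0))$. Set
\[
L:=\bm a_0:D^2,\qquad \Pi(x):=\frac{|x-x_0|^2}{2\tr\bm a_0},\qquad \wti u_i:=u_i-\ell_0\Pi,\qquad \sigma:=\frac{\beta\gamma}2 .
\]
Note that $L\Pi=1$.

\begin{lemma}\label{lem:freeze}
If $r\leq r_0$ and $H_i\leq Tr^2$, then
\[
L\wti u_i=\bar g_i+e_i\quad\text{with}\quad\|e_i\|_{4r}\leq C(T)r^\sigma .
\]
\end{lemma}

\begin{proof}
The function $w=|u_i-u_j|$ is nonnegative and bounded in $C^{1,\gamma}(B_{\rho'})$. For any unit vector $\bm e$,
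\[
0\leq w(x_0+r\bm e)\leq H_i+rDw(x_0)\cdot\bm e+Cr^{1+\gamma},
\]
so $|Dw(x_0)|\leq C(T)r^\gamma$. Hence for $x\in U_{4r}$ the point $(x,u_i(x),Du_i(x))$ is within $C(T)r^\gamma$ of $(x_0,u_j(x_0),Du_j(x_0))$. By \eqref{eq:nondiv}, $|e_i|\leq C(T)r^{2\sigma}(1+|D^2u_i|)$ there. Lemma \ref{lem:W2p} with $p=2n/\sigma$ gives $\|D^2u_i\|_{4r}\leq Cr^{-\sigma}$, and the lemma follows.
\end{proof}

\subsection{An iteration lemma}
Define the seminorm
\[
E(v,r):=r^{-2}\inf_{l\text{ affine}}\ \sup_{U_r}|v-l| .
\]
Since $u_j$ has a second order Taylor expansion at $x_0$,
\begin{equation}\label{eq:limit}
|D^2u_j(x_0)|\leq C(n)\liminf_{r\to0}E(u_j,r).
\end{equation}

\begin{lemma}\label{lem:iteration}
There is a universal $\theta_0\in(0,1/4]$ with the following property. Let $0<\theta\leq\theta_0$ and $r_k=\theta^kr_0$. Let $\Phi_k\in W^{2,2n}(U_{r_k})$ for $k'\leq k\leq k''$, and suppose that
\[
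\|L\Phi_k\|_{r_k}+r_k^{-2}\sup_{U_{r_{k+1}}}|\Phi_{k+1}-\Phi_k|\leq\epsilon_k\qquad(k'\leq k<k'').
\]
Then
\[
E(\Phi_{k''},r_{k''})\leq C(\theta)\Big(E(\Phi_{k'},r_{k'})+\sum_{k'\leq k<k''}\epsilon_k\Big).
\]
\end{lemma}

\begin{proof}
We construct polynomials $P_k$ of degree at most two with $LP_k=0$, and we write $E_k=r_k^{-2}\sup_{U_{r_k}}|\Phi_k-P_k|$. Let $P_{k'}$ be affine with $E_{k'}=E(\Phi_{k'},r_{k'})$. Given $P_k$, let $v$ solve $Lv=0$ in $U_{r_k}$ with boundary values $\Phi_k-P_k$. The maximum principle and the Aleksandrov estimate \cite[Theorem 9.1]{GT} give
\[
|v|\leq r_k^2E_k,\qquad |\Phi_k-P_k-v|\leq Cr_k^2\epsilon_k\qquad\text{in }U_{r_k}.
\]
Let $S$ be the second order Taylor polynomial of $v$ at $x_0$. Then $LS=0$, $|D^2S|\leq CE_k$, and $|v-S|\leq C\theta^3r_k^2E_k$ in $U_{r_{k+1}}$. With $P_{k+1}=P_k+S$ we obtain
\[
E_{k+1}\leq C\theta E_k+C\theta^{-2}\epsilon_k\leq\tfrac12E_k+C\theta^{-2}\epsilon_k,
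\]
provided that $\theta_0$ is small. Hence $\sum_kE_k\leq2E_{k'}+C\theta^{-2}\sum_k\epsilon_k$. This proves the lemma, because
\[
E(\Phi_{k''},r_{k''})\leq E_{k''}+C|D^2P_{k''}|\leq C\sum_kE_k .\qedhere
\]
\end{proof}

\section{The hessian estimates}\label{sec:hessian}

In this section we prove Theorem \ref{thm:main}. We keep $x_0$ and $j$ as above and write $\omega=\omega_j$. With $C_0$ from \eqref{eq:harnack}, let
\[
T:=3C_0^2+4C_0,\qquad \theta:=\min\{\theta_0,T^{-1/2}\},\qquad r_k:=\theta^kr_0 .
\]

\subsection{Windows of sheets}
Let $J_0=\{1,\dots,m\}$ and $M_0=2\Lambda$. Writing $N_k=\#J_k$, define recursively
\begin{equation}\label{eq:window}
M_{k+1}:=\max\{M_k/2,\ \omega(N_k)\},\qquad J_{k+1}:=\{i:H_i\leq TM_{k+1}r_{k+1}^2\}.
\end{equation}
Each $J_k$ is an interval of integers containing $I_j(x_0)$. In particular,
\begin{equation}\label{eq:force}
\|g_i-g_j\|_*\leq\omega(N_k)\leq M_{k+1}\qquad\text{for }i\in J_k .
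\end{equation}
Clearly $M_1\leq M_0$ and $J_1\subset J_0$. If $J_k\subset J_{k-1}$, then $\omega(N_k)\leq\omega(N_{k-1})\leq M_k$, so that $M_{k+1}\leq M_k$ and $J_{k+1}\subset J_k$. Thus both sequences are nonincreasing.

The next lemma says that the sheets of one window do not touch any sheet outside the previous window.

\begin{lemma}\label{lem:separation}
For every $k\geq0$:
\begin{enumerate}[\upshape(a)]
\item if $i\in J_k$, then $|\mc Qu_i-\mc Qu_j|\leq2M_k$ a.e.\ in $U_{4r_k}$;
\item if $i\in J_{k+1}$ and $x\in U_{r_k}$, then $I_i(x)\subset J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, (a) follows from Proposition \ref{prop:sheet} and (b) is trivial. Let $k\geq1$ and assume both statements for all smaller indices.

If $i\in J_k$ and $x\in U_{4r_k}\subset U_{r_{k-1}}$, then $I_i(x)\subset J_{k-1}$ by (b) for $k-1$. So \eqref{eq:force} gives
\begin{equation}\label{eq:mean force}
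|\bar g_i-g_j|\leq M_k\quad\text{a.e.\ in }U_{4r_k},\qquad i\in J_k .
\end{equation}
Applying this to $i$ and to $j$, and using Proposition \ref{prop:sheet}, we obtain (a).

To prove (b), write $w_i=|u_i-u_j|$. If $i\in J_{k+1}$, then (a), \eqref{eq:harnack} and $T\theta^2\leq1$ give
\[
\sup_{U_{r_k}}w_i\leq C_0(H_i+2M_kr_k^2)\leq3C_0M_kr_k^2 .
\]
Now let $i'\notin J_k$, and choose $l<k$ with $i'\in J_l\setminus J_{l+1}$. Statement (a) for $l$ holds in $U_{4r_l}\supset U_{4r_k}$. Hence by \eqref{eq:harnack},
\[
TM_{l+1}r_{l+1}^2<H_{i'}\leq C_0\Big(\inf_{U_{r_k}}w_{i'}+2M_lr_k^2\Big).
\]
Since $M_l\leq2M_{l+1}$ and $r_k\leq r_{l+1}$, it follows that
\[
\inf_{U_{r_k}}w_{i'}>\Big(\frac T{C_0}-4\Big)M_{l+1}r_{l+1}^2\geq3C_0M_kr_k^2 .
\]
So $w_{i'}>w_i$ throughout $U_{r_k}$, and $u_{i'}$ does not touch $u_i$ there.
\end{proof}

\subsection{The equation of the window average}
By the definition of $\|\cdot\|_*$, we can choose functions $\psi_i$, vanishing with their gradients at $x_0$, such that
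\[
L\psi_i=g_i,\qquad |D^2\psi_j|\leq\Lambda,\qquad |D^2(\psi_i-\psi_j)|\leq\|g_i-g_j\|_* .
\]
For $k\geq1$ set
\[
v_i:=\wti u_i-\psi_i,\qquad \Phi_k:=\frac1{N_k}\sum_{i\in J_k}v_i,\qquad \delta_k:=1-\frac{N_{k+1}}{N_k}.
\]

\begin{lemma}\label{lem:average}
For $k\geq1$ we have
\begin{gather}
\sup_{U_{r_k}}|\Phi_k-u_j|\leq Cr_k^2,\qquad \sup_{U_{r_k}}|\Phi_{k+1}-\Phi_k|\leq CM_k\delta_kr_k^2,\label{eq:change}\\
\|L\Phi_k\|_{r_k}\leq2M_k\delta_k+Cr_k^\sigma .\label{eq:LPhi}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:separation}(a), \eqref{eq:harnack}, \eqref{eq:window} and \eqref{eq:force},
\[
|v_i-v_j|\leq CM_kr_k^2\quad\text{in }U_{r_k},\qquad i\in J_k .
\]
Also $|v_j-u_j|\leq Cr_k^2$ there. Both inequalities in \eqref{eq:change} follow, the second one from the identity
\[
\Phi_k-\Phi_{k+1}=\frac1{N_k}\sum_{i\in J_k\setminus J_{k+1}}(v_i-\Phi_{k+1}).
\]

Since $H_i\leq2\Lambda Tr_k^2$ for $i\in J_k$, Lemma \ref{lem:freeze} gives
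\[
L\Phi_k=\frac1{N_k}\sum_{i\in J_k}(\bar g_i-g_i)+e,\qquad\|e\|_{r_k}\leq Cr_k^\sigma .
\]
Fix $x\in U_{r_k}$. The sum of $\bar g_i(x)-g_i(x)$ over a whole contact class is zero, so the classes contained in $J_k$ do not contribute. By Lemma \ref{lem:separation}(b), the other classes do not meet $J_{k+1}$. Hence at most $N_k-N_{k+1}$ terms remain. For a.e.\ $x$ each of them is at most $2M_k$ in absolute value, by \eqref{eq:force} and \eqref{eq:mean force}. This proves \eqref{eq:LPhi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $r_1$ is universal, $E(\Phi_1,r_1)\leq C$. We apply Lemma \ref{lem:iteration} with $\epsilon_k=C(M_k\delta_k+r_k^\sigma)$. Together with \eqref{eq:limit} and the first inequality in \eqref{eq:change}, it gives
\[
|D^2u_j(x_0)|\leq C\Big(1+\sum_{k\geq1}M_k\delta_k\Big).
\]
Whichever term realizes the maximum in \eqref{eq:window}, we have $M_k-\omega(N_k)\leq2(M_k-M_{k+1})$. As $0\leq\delta_k\leq1$, this yields
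\[
\sum_{k\geq1}M_k\delta_k\leq4\Lambda+\sum_{k\geq1}\omega(N_k)\delta_k .
\]
Group the indices $k$ according to the integer $s$ with $2^{s-1}<N_k\leq2^s$. Since $\Theta_j(x_0)\leq N_k\leq m$, only those $s$ with $\Theta_j(x_0)\leq2^s<2m$ occur. Within one group,
\[
\sum\delta_k\leq2^{1-s}\sum(N_k-N_{k+1})\leq2,\qquad \omega(N_k)\leq\omega(2^s).
\]
This proves \eqref{eq:main} for a.e.\ $x_0\in B_\rho$. Since $u_j\in W^{2,p}(B_\rho)$, we conclude that $u_j\in C^{1,1}(B_\rho)$. Finally, \eqref{eq:log} follows from $\omega\leq2\Lambda$.
\end{proof}

\section{Uniform estimates for alternating forces}\label{sec:alt}

In this section we prove Theorem \ref{thm:alt}. The forces are bounded by $\Lambda$, so Section \ref{sec:prelim} applies, and we keep its notation. Let $r_k=\theta_0^kr_0$. By \eqref{eq:limit}, it suffices to show that
\begin{equation}\label{eq:goal}
E(u_j,r_k)\leq C\quad\text{for all }k .
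\end{equation}
We shall do this in four consecutive ranges of $k$. A range may be empty or infinite, and in the latter case the proof stops there. Since $E(u_j,r_{k+1})\leq\theta_0^{-2}E(u_j,r_k)$, the bound passes from the end of one range to the beginning of the next.

Let $C_1=2\Lambda C_0$. By Proposition \ref{prop:sheet} and \eqref{eq:harnack}, for $r\leq4r_0$,
\begin{equation}\label{eq:touch}
\text{two sheets that touch in $U_r$ differ by at most $C_1r^2$ in $U_r$.}
\end{equation}
Let $T=17C_1$, and choose $r_0$ so small that $Tr_0\leq1$.

Put $h_0=h(x_0,u_j(x_0))$. Shifting the labels by one changes the sign of $h$, so we may assume that $h_0\geq0$. The labels now fill an interval $[m_1,m_2]$ of integers. We set $u_l=-\infty$ for $l<m_1$ and $u_l=+\infty$ for $l>m_2$; these fictitious sheets touch nothing. If $I_i(x)=[a',b']$, then
\begin{equation}\label{eq:chi}
\bar g_i=\frac{\chi_i}{\Theta_i}\,h(x,u_i),\qquad \chi_i(x):=\sum_{l=a'}^{b'}(-1)^l=\mathbf 1_{\{b'\text{ even}\}}-\mathbf 1_{\{a'\text{ odd}\}} .
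\end{equation}
By Lemma \ref{lem:freeze} and the H\"older continuity of $h$, if $H_i\leq Tr_k^2$ then
\begin{equation}\label{eq:frozen alt}
L\wti u_i=h_0\frac{\chi_i}{\Theta_i}+e_i',\qquad\|e_i'\|_{4r_k}\leq Cr_k^\sigma .
\end{equation}

\subsection{The scales where $h$ is small}
Let $k_0$ be the first $k\geq0$ with $h_0\geq\Lambda(25r_k)^\beta$. For $k<k_0$, \eqref{eq:frozen alt} gives $\|L\wti u_j\|_{r_k}\leq Cr_k^\sigma$. Lemma \ref{lem:iteration} with $\Phi_k=\wti u_j$ proves \eqref{eq:goal} in this first range.

\subsection{Cancellation of the forces}
Suppose that $k_0<\infty$ and let $R=r_{k_0}$. Let $a$ be the largest odd integer $a\leq j$ such that either $a<m_1$, or $u_{a-1}\not\equiv u_a$ in $U_{4R}$. Let $b$ be the smallest even integer $b\geq j$ such that either $b>m_2$, or $u_b\not\equiv u_{b+1}$ in $U_{4R}$. Then
\begin{equation}\label{eq:pairs}
u_l\equiv u_{l+1}\ \text{ in }U_{4R}\quad\text{for every even }l\text{ with }a<l<b .
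\end{equation}

\begin{lemma}\label{lem:cancel}
Let $a\leq i\leq b$, $H_i\leq R$ and $x\in U_{4R}$. Then $I_i(x)\subset[a,b]$ and
\[
\chi_i(x)=\mathbf 1_{\{b\in I_i(x)\}}-\mathbf 1_{\{a\in I_i(x)\}} .
\]
\end{lemma}

\begin{proof}
Let $l$ be even, and suppose that $u_l$ or $u_{l+1}$ touches $u_i$ in $U_{4R}$. We claim that
\begin{equation}\label{eq:dichotomy}
u_l<u_{l+1}\ \text{ in }U_{4R}\qquad\text{or}\qquad u_l\equiv u_{l+1}\ \text{ in }U_{4R}.
\end{equation}
Assume that $u_l$ and $u_{l+1}$ touch somewhere in $U_{4R}$. The sheets are $1$-Lipschitz, so two sheets that touch in $U_{4R}$ differ by at most $8R$ at $x_0$. Hence $H_l,H_{l+1}\leq17R$, and over $U_{4R}$ both graphs stay within distance $25R$ of $(x_0,u_j(x_0))$. By the choice of $k_0$, $h\geq0$ on both of them. At a point where $u_l<u_{l+1}$, the class $I_l$ has the even top element $l$ and the class $I_{l+1}$ has the odd bottom element $l+1$. Thus $\chi_l\geq0\geq\chi_{l+1}$ by \eqref{eq:chi}, and
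\[
\mc Qu_{l+1}-\mc Qu_l=\bar g_l-\bar g_{l+1}\geq0 .
\]
Where $u_l=u_{l+1}$, this difference is zero. The strong maximum principle for \eqref{eq:difference} now gives $u_l\equiv u_{l+1}$, which proves \eqref{eq:dichotomy}.

Write $I_i(x)=[a',b']$. If $b'\geq b$, then $b\in I_i(x)$. By \eqref{eq:dichotomy} and the definition of $b$ we have $u_b<u_{b+1}$, so $b'=b$, which is even. If $b'<b$, then $u_{b'}(x)<u_{b'+1}(x)$ and \eqref{eq:pairs} force $b'$ to be odd. In the same way, either $a'=a$, or $a'>a$ and $a'$ is even. The lemma follows from \eqref{eq:chi}.
\end{proof}

Since $TR\leq1$, the lemma applies to every $i\in[a,b]$ with $H_i\leq Tr_k^2$ for some $k\geq k_0$.

\subsection{The remaining scales}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Let $k_1$ be the first $k\geq k_0$ such that
\begin{equation}\label{eq:apart}
u_b(x_0)-u_a(x_0)>Tr_k^2 .
\end{equation}
Then \eqref{eq:apart} holds for all $k\geq k_1$.

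\medskip
\noindent{\em Step 1: Both extreme sheets are close.}
Let $k_0\leq k<k_1$. Then $u_a$ and $u_b$ are true sheets, and $H_i\leq Tr_k^2$ for all $i\in[a,b]$. By Lemma \ref{lem:cancel}, $\sum_{i=a}^b\chi_i/\Theta_i=1-1=0$ in $U_{4R}$. Let $\Phi$ be the average of $\wti u_a,\dots,\wti u_b$. Then \eqref{eq:frozen alt} gives $\|L\Phi\|_{r_k}\leq Cr_k^\sigma$, and \eqref{eq:harnack} gives $|\Phi-u_j|\leq Cr_k^2$ in $U_{r_k}$. Lemma \ref{lem:iteration} with $\Phi_k=\Phi$ proves \eqref{eq:goal} in this range.

\medskip
\noindent{\em Step 2: One extreme sheet touches $u_j$.}
By \eqref{eq:touch} and \eqref{eq:apart}, $u_j$ cannot touch both $u_a$ and $u_b$ in $U_{r_{k_1}}$. The reflection that replaces $u_l$ by $-u_{1-l}$ preserves the form of the problem and the sign of $h_0$, and it exchanges the roles of $a$ and $b$. So we may assume that $u_j$ does not touch $u_a$ in $U_{r_{k_1}}$. Let $k_2$ be the first $k\geq k_1$ such that $u_j$ does not touch $u_b$ in $U_{r_k}$.

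For $k_1\leq k<k_2$ define
\[
J_k:=\{i\leq b:u_i\text{ touches }u_b\text{ in }U_{r_k}\},\qquad N_k:=\#J_k .
\]
These are decreasing intervals, which contain $j$ and have top element $b$. By \eqref{eq:touch},
\begin{equation}\label{eq:close}
0\leq u_b-u_i\leq C_1r_k^2\quad\text{in }U_{r_k},\qquad i\in J_k .
\end{equation}
In particular $H_i\leq C_1r_k^2$ for $i\in J_k$, and $a\notin J_k$ by \eqref{eq:apart}. Moreover, no $u_i$ with $i\in J_k$ touches $u_a$ in $U_{4r_k}$. Otherwise \eqref{eq:touch} and \eqref{eq:close} would give $u_b(x_0)-u_a(x_0)\leq17C_1r_k^2$, contrary to \eqref{eq:apart}. So Lemma \ref{lem:cancel} shows that $\chi_i(x)=\mathbf 1_{\{i\in I_b(x)\}}$ for $i\in J_k$ and $x\in U_{4r_k}$, and that $I_b(x)$ has top element $b$.

Let $\varphi_k$ be the average of $\wti u_i$ over $J_k$, and suppose that $k+1<k_2$. For $l=k,k+1$ we have $\#(J_l\cap I_b)=\min\{N_l,\Theta_b\}$. Hence \eqref{eq:frozen alt} gives
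\begin{equation}\label{eq:phi}
\Big\|L\varphi_l-\frac{h_0}{\max\{N_l,\Theta_b\}}\Big\|_{4r_k}\leq Cr_k^\sigma,\qquad l=k,k+1 .
\end{equation}
Put $\nu_k=1/N_{k+1}-1/N_k\geq0$. Since
\[
0\leq\frac1{\max\{N_{k+1},\Theta_b\}}-\frac1{\max\{N_k,\Theta_b\}}\leq\nu_k,
\]
the function $w=\varphi_{k+1}-\varphi_k$ satisfies $\|Lw\|_{4r_k}\leq C(\nu_k+r_k^\sigma)$. It is nonnegative, because $J_{k+1}$ consists of the top sheets of $J_k$. It vanishes at a point of $U_{r_k}$, namely where the lowest sheet of $J_k$ touches $u_b$. By \eqref{eq:harnack} for the operator $-L$,
\[
0\leq\varphi_{k+1}-\varphi_k\leq C(\nu_k+r_k^\sigma)r_k^2\quad\text{in }U_{r_k}.
\]

Now let $\Phi_k=\varphi_k-h_0\Pi/N_k$. In $U_{r_k}$ we have $\Theta_b\leq N_k$ by the definition of $J_k$, so \eqref{eq:phi} gives $\|L\Phi_k\|_{r_k}\leq Cr_k^\sigma$. Therefore Lemma \ref{lem:iteration} applies with $\epsilon_k=C(\nu_k+r_k^\sigma)$, and the sum of the $\nu_k$ telescopes to at most $1$. Since $|\Phi_k-u_j|\leq Cr_k^2$ in $U_{r_k}$ by \eqref{eq:close}, we obtain \eqref{eq:goal} for $k_1\leq k<k_2$.

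\medskip
\noindent{\em Step 3: Neither extreme sheet touches $u_j$.}
For $k\geq k_2$, Lemma \ref{lem:cancel} gives $\chi_j=0$ in $U_{r_k}$. Hence $\|L\wti u_j\|_{r_k}\leq Cr_k^\sigma$, and Lemma \ref{lem:iteration} with $\Phi_k=\wti u_j$ completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

In the example below, the group of sheets containing $u_1$ loses its upper half at each of $K$ scales. Each loss adds a multiple of the same harmonic quadratic polynomial to $u_1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In this proof $C$ depends only on $n$. For $0\leq k\leq K$ let
\[
N_k=2^{K-k},\qquad t_k=4^{-k},\qquad a_k=\omega(N_k),
\]
so that $a_k$ is nonincreasing. For $k\geq1$ let $S_k=\{j:N_k<j\leq N_{k-1}\}$, a block of $N_k$ indices.

Fix $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq2$ and $\zeta=1+x_1x_2$ in $B_{1/2}$. Then $\Delta\zeta$ is supported in $\{1/2\leq|x|\leq1\}$. Fix a smooth radial function $\xi\geq|\Delta\zeta|$ supported in $\{1/4<|x|<2\}$. For $1\leq k\leq K$ set
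\[
z_k(x)=a_kt_k^2\,\zeta(x/t_k),\qquad \xi_k(x)=a_k\,\xi(x/t_k),\qquad G_k=\Delta z_k+\sum_{1\leq l<k}\xi_l,
\]
and let $G_0=0$. Define
\[
u_1=-\sum_{l=1}^Kz_l,\qquad g_1=-G_K,
\]
\[
u_j=z_k-\sum_{1\leq l<k}z_l,\qquad g_j=G_k-2G_{k-1}\qquad(j\in S_k).
\]

\medskip
\noindent{\em Step 1: The sheets are ordered.}
On the support of $z_{k+1}$ we have $z_{k+1}\leq\frac18a_kt_k^2\leq z_k$. Sheets in the same block coincide. Between consecutive blocks, with $z_{K+1}=0$,
\[
u_{N_k+1}-u_{N_k}=2z_k-z_{k+1}\geq0\qquad(1\leq k\leq K),
\]
and this difference vanishes outside $B_{t_k}$.

\medskip
\noindent{\em Step 2: They form a minimizer.}
Downward induction on $k$ gives
\[
\sum_{j\leq N_k}u_j=-N_k\sum_{1\leq l\leq k}z_l,\qquad \sum_{j\leq N_k}g_j=-N_kG_k\qquad(0\leq k\leq K).
\]
So the functions $\mu_i:=\sum_{j\leq i}(\Delta u_j-g_j)$ satisfy $\mu_0=\mu_m=0$ and
\[
\mu_{N_k}=N_k\sum_{1\leq l<k}(\xi_l-\Delta z_l)\geq0,\qquad \mu_{N_k}=0\ \text{ in }B_{t_k}.
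\]
For $N_k\leq i\leq N_{k-1}$, $\mu_i$ is affine in $i$. Therefore
\[
\mu_i\geq0,\qquad \mu_i\,(u_{i+1}-u_i)=0\qquad(1\leq i<m).
\]
The second relation gives \eqref{eq:subsystem}. If $v_1\leq\dots\leq v_m$ have the same boundary values as the $u_j$, then by convexity and summation by parts their energy exceeds that of $\{u_j\}$ by at least
\[
\sum_{j=1}^m\int(g_j-\Delta u_j)(v_j-u_j)=\sum_{i=1}^{m-1}\int\mu_i\,(v_{i+1}-v_i)\geq0 .
\]

\medskip
\noindent{\em Step 3: The estimates.}
Clearly $\|\Delta z_k\|_*\leq Ca_k$. A bounded radial function $f$ has a radial potential with $\psi'(t)=t^{1-n}\int_0^tf(s)s^{n-1}ds$, so $\|f\|_*\leq C\|f\|_{L^\infty}$. At most two of the $\xi_l$ are nonzero at any point. Hence $\|G_k\|_*\leq C$ and $\|G_k-G_K\|_*\leq Ca_k$ for $0\leq k\leq K$. For $j\in S_k$ this gives $\|g_j\|_*\leq C$ and
\[
\|g_j-g_1\|_*=\|(G_k-G_K)-2(G_{k-1}-G_K)\|_*\leq C\omega(N_{k-1}).
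\]
If also $j\leq2^s$, then $N_{k-1}\leq2^s$. Thus $\omega_1(2^s)\leq C\omega(2^s)$. Finally, $|u_j|+|Du_j|\leq C$ and
\[
-\partial_1\partial_2u_1(0)=\sum_{k=1}^Ka_k=\sum_{s=0}^{K-1}\omega(2^s).
\]
Multiplying all the $u_j$ and $g_j$ by a small constant depending only on $n$ finishes the proof.
\end{proof}

\appendix
\section{A Hopf type estimate}

The following is a quantitative form of the boundary point lemma for divergence form equations with H\"older coefficients, which is due to Finn-Gilbarg \cite{FG57}.

\begin{lemma}\label{lem:hopf}
Let $\gamma\in(0,1)$ and $K\geq1$. There are $d_0>0$ and $C$, depending only on $n,\lambda,\gamma,K$, with the following property. Let $B=B_d(y)$ with $d\leq d_0$, and let $0\leq w\in C^1(\overline B)$ be a weak solution of
\[
\dv(\bm ADw+\bm bw)=f\quad\text{in }B,
\]
where $\bm A\geq\lambda$, and $\|\bm A\|_{C^{0,\gamma}}$, $\|\bm b\|_{C^{0,\gamma}}$ and $\|f\|_{L^\infty}$ are at most $K$. If $w$ and $Dw$ vanish at some point $z\in\partial B$, then
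\[
w(y)\leq Cd^2,\qquad |Dw(y)|\leq Cd .
\]
\end{lemma}

\begin{proof}
Replace $w$ by $d^{-2}w(y+dx)$. Then $B=B_1$, $|f|\leq K$ and
\[
\|\bm A-\bm A(0)\|_{C^{0,\gamma}}+\|\bm b\|_{C^{0,\gamma}}\leq Cd^\gamma,
\]
and we have to bound $w(0)$ and $|Dw(0)|$. Let $\mu=\min_{\overline{B_{1/4}}}w$. We claim that $\mu\leq C$, and we may assume that $\mu>0$.

On the annulus $\Omega=B_1\setminus\overline{B_{1/4}}$, let $v_0$ solve $\dv(\bm A(0)Dv_0)=0$ with $v_0=1$ on $\partial B_{1/4}$ and $v_0=0$ on $\partial B_1$. The classical Hopf lemma gives $-\partial_rv_0\geq c>0$ on $\partial B_1$, with $c=c(n,\lambda,K)$. The Dirichlet problem for $\dv(\bm A(0)Dv)=\dv\bm f+g$ in $\Omega$ is solvable in $C^{1,\gamma}(\overline\Omega)$, with an estimate in terms of $\|\bm f\|_{C^{0,\gamma}}+\|g\|_{L^\infty}$; see \cite[Theorems 8.33 and 8.34]{GT}. If $d_0$ is small, the contraction principle therefore gives a function $v$, with the same boundary values as $v_0$, such that
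\[
\dv(\bm ADv+\bm bv)=f/\mu,\qquad \|v-v_0\|_{C^{1,\gamma}(\overline\Omega)}\leq C(d^\gamma+1/\mu).
\]
For small $d_0$ the bilinear form of this operator is coercive on $W^{1,2}_0(\Omega)$. Testing the equation of $\mu v-w$ with $(\mu v-w)_+$ shows that $w\geq\mu v$ in $\Omega$. Both functions vanish at $z$, so
\[
0=-\partial_rw(z)\geq-\mu\,\partial_rv(z)\geq\mu(c-Cd^\gamma)-C .
\]
This proves the claim once $Cd_0^\gamma\leq c/2$. The Harnack inequality now gives $\sup_{B_{1/4}}w\leq C$, and the interior estimate \cite[Theorem 8.32]{GT} gives $|Dw(0)|\leq C$.
\end{proof}

\end{document}
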